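\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\fm{\mathfrak m}
\def\d{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\s{\sigma}
\def\tcr{\mathrm{cr}}
\def\rcr{\overline{\mathrm{cr}}}
\def\vol{\mathrm{vol}}
\def\ssq{\mathrm{ssq}}
\renewcommand{\paragraph}[1]{\subsubsection*{#1}}

\title{Optimal Drawings of Random Geometric Graphs in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a Poisson point process in a convex body in $\R^d$, $d\ge3$, and join points at small distance. For the ball, we find the exact asymptotics of the crossing number and of the rectilinear crossing number whenever the expected degree tends to infinity. An optimal drawing comes from a central projection onto a two-dimensional sphere. Orthogonal projection onto a plane has between $\pi/2$ and $2$ times as many crossings. For an arbitrary convex body we determine both crossing numbers up to an absolute factor, which depends neither on the density, nor on the body, nor on the dimension.
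\end{abstract}

\maketitle

\section{Introduction}

For a drawing $D$ of a graph in the plane, or on the sphere, let $\tcr(D)$ be its number of crossings. Minimizing over all drawings of an abstract graph $G_0$ gives the \emph{crossing number} $\tcr(G_0)$. Minimizing over plane straight-line drawings gives the \emph{rectilinear crossing number} $\rcr(G_0)\ge\tcr(G_0)$. Even the first-order asymptotics of these numbers is known for few families of graphs. For complete graphs, the Harary--Hill conjecture was proved only this year, by OpenAI~\cite{OAI}; see~\cite{Balko} for an exposition.

\paragraph{Random Geometric Graphs.}
Let the \emph{window} $W\subset\R^d$ be a convex body of volume one, and let $V$ be a Poisson point process of intensity $t$ in $W$. The \emph{random geometric graph (RGG)} $G=(V,E)$ joins two points if their distance is at most $\d=\d_t$. Its abstract graph is $G_0$. Throughout, $d\ge3$, $t\to\infty$ and $\d\to0$. As in~\cite{Penrose03}, the regime is \emph{dense} if $t\d^d\to\infty$, however slowly, and \emph{thermodynamic} if $t\d^d\to\lambda\in(0,\infty)$.

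\paragraph{Projections.}
Chimani, D\"oring and Reitzner~\cite{CDR} proposed to draw $G$ by its orthogonal projection $G|_L$ onto a two-dimensional plane $L$. They showed that this drawing has $\Theta(t^4\d^{2d+2})$ crossings. The crossing lemma gives a lower bound of order $t^4\d^{3d}$, so their approximation guarantee is $O(\d^{2-d})$, which is unbounded for $d\ge3$. Later work on $G|_L$ provides limit theorems~\cite{DdJ}, studies planes without crossings~\cite{dJN}, and treats other connection rules~\cite{DN}.

\paragraph{Lower Bounds.}
Two classical methods of Leighton~\cite{Leighton} can beat the crossing lemma. One uses separators, see also~\cite{PSS}; the other embeds a complete graph with low congestion. Cuts in RGGs were studied by Penrose~\cite{Penrose00} and by M\"uller and Penrose~\cite{MP}. In the ranges covered by these works, the separator method already points to the order $t^4\d^{2d+2}$ for a fixed window. It cannot give the constant.

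\paragraph{Contribution.}
We find the constant for the ball, which is the rotation invariant case of~\cite{CDR}, and for a family of ellipsoids. It is attained by the following drawing, and not by any fixed orthogonal projection of the ball.

\begin{algorithm}\label{alg}
Let $W$ be centered at the origin, and write $\hat x=(x_1,x_2,x_3)$ for $x\in\R^d$. Send each vertex $x$ to $\hat x/|\hat x|\in S^2$, map $S^2$ stereographically to the plane, and draw the edges as straight segments. Call the result $D^*$.
\end{algorithm}

For all other windows we show that orthogonal projection onto the plane of the two leading principal components is optimal up to an absolute factor.

\section{A Tour of the Main Results}\label{sec:results}

Let $B_d$ be the unit ball and $\k_d$ its volume. Put
\[
\beta:=\frac12\int_{B_d}|u_1|\,du=\frac{\k_{d-1}}{d+1}.
\]
If $W$ is an ellipsoid, let $A$ be the $(d-1)$-volume of a central section orthogonal to a longest axis. If $W$ is the unit cube, let $A=1$. Then
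\[
b:=\beta A\,t^2\d^{d+1}
\]
is asymptotically the expected number of edges through that section, or through a central section of the cube parallel to a facet.

\begin{theorem}\label{th:main}
Let $W$ be a ball or, more generally, an ellipsoid whose three longest axes have equal length and lie along the first three coordinate directions. In the dense regime, each of
\[
\frac{\tcr(G_0)}{b^2},\qquad \frac{\rcr(G_0)}{b^2},\qquad \frac{\tcr(D^*)}{b^2}
\]
converges to $\frac14$ in $L^1$, and hence in probability. For the ball this reads
\[
\tcr(G_0)\sim\rcr(G_0)\sim\frac{\k_{d-1}^4}{4(d+1)^2\,\k_d^{2-2/d}}\;t^4\d^{2d+2}.
\]
\end{theorem}

This determines the exact approximation ratio of the algorithm of~\cite{CDR}. We write w.h.p.\ for ``with probability tending to one''.

\begin{corollary}\label{cor:ratio}
Consider the dense regime. If $W$ is the ball and $L$ is fixed or chosen independently of $V$, then in probability
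\[
\frac{\tcr(G|_L)}{\tcr(G_0)}\to\alpha_d:=\frac{\pi}{d-1}\,\frac{\Gamma(\frac{d+1}2)^2}{\Gamma(\frac d2)^2}.
\]
Here $\alpha_3=2$, $\frac\pi2<\alpha_d\le2$, and $\alpha_d\to\frac\pi2$ as $d\to\infty$. If $W$ is the cube and $L$ is a coordinate plane, the ratio is w.h.p.\ at most $\pi+o(1)$.
\end{corollary}

For a convex body $K$, let $\s_1(K)^2\ge\s_2(K)^2\ge\cdots$ be the eigenvalues of the covariance matrix of a uniform point in $K$. A \emph{principal plane} is spanned by orthogonal eigenvectors for the first two.

\begin{theorem}\label{th:general}
There are absolute constants $c,C>0$ such that, for every $d\ge3$, every window $W\subset\R^d$ and every principal plane $L$ of $W$, in the dense regime w.h.p.
\[
c\,\frac{\beta^2t^4\d^{2d+2}}{\s_1(W)\s_2(W)}\le\tcr(G_0)\le\rcr(G_0)\le\tcr(G|_L)\le C\,\frac{\beta^2t^4\d^{2d+2}}{\s_1(W)\s_2(W)}.
\]
\end{theorem}

Finally, the hypothesis $t\d^d\to\infty$ in Theorem~\ref{th:main} is necessary, while constant-factor approximation persists down to the percolation threshold. Let $\lambda_c$ be the critical intensity of the RGG on $\R^d$ with distance parameter one.

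\begin{theorem}\label{th:thermo}
Let $t\d^d\to\lambda\in(0,\infty)$, and fix $W$ and $L$.
\begin{enumerate}
\item If $\lambda>\lambda_c$, then w.h.p.\ $\tcr(G|_L)=O(\tcr(G_0))$.
\item If $\lambda<\lambda_c$, then $\tcr(G|_L)/(1+\rcr(G_0))\to\infty$ in probability.
\item For $W$ as in Theorem~\ref{th:main}, $\limsup\E\,\tcr(G_0)/b^2\le\frac14(1-e^{-2\k_d\lambda})$.
\end{enumerate}
\end{theorem}

The upper bound in Theorem~\ref{th:main} follows from spherical integral geometry (Section~\ref{sec:upper}). For the lower bound (Section~\ref{sec:lower}), we prove a Poincar\'e inequality with sharp constant for maps from $V$ into arbitrary normed spaces. By duality it routes a large complete graph through $G$, and the Harary--Hill theorem applies. The two bounds meet because random geodesic drawings of complete graphs on $S^2$ are asymptotically optimal.

\section{Notation and Tools}\label{sec:tools}

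All normed spaces are real and finite-dimensional. For a vertex set $S$, let $\partial S$ be the set of edges with exactly one end in $S$. Put $\ssq(H):=\sum_v\deg(v)^2$. The Slivnyak--Mecke formula gives, in both regimes,
\begin{equation}\label{eq:ssq}
\E\,\ssq(G)=O(t^3\d^{2d})=o(t^4\d^{2d+2}),
\end{equation}
because $t\d^2\to\infty$ for $d\ge3$. We use the following results.

\paragraph{Orthogonal Projections.}
By the law of large numbers in~\cite{CDR}, in both regimes and in probability,
\begin{equation}\label{eq:CDR}
\frac{\tcr(G|_L)}{t^4\d^{2d+2}}\to\frac{c_d}8I(L)=\frac\pi4\beta^2I(L),\qquad
I(L):=\int_L\vol_{d-2}\bigl((y+L^\perp)\cap W\bigr)^2dy.
\end{equation}
Here $c_d=\int_{B_d}\int_{B_d}|\det(u|_L,u'|_L)|\,du'\,du=2\beta\int_{B_d}\bigl|u|_L\bigr|\,du=2\pi\beta^2$. The closed form for $c_d$ printed in~\cite{CDR} differs because of a missing exponent, as noted in~\cite{DN}.

\paragraph{Complete Graphs.}
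The Harary--Hill theorem~\cite{OAI,Balko} implies
\begin{equation}\label{eq:hill}
\tcr(K_n)=(1+o(1))\,n^4/64.
\end{equation}
With the earlier bound of~\cite{BLS} in its place, the lower bound in Theorem~\ref{th:main} would lose a factor $0.985$.

\paragraph{Separators.}
If $\nu$ is a probability measure on the vertices of a graph $H$ with atoms at most $\frac13$, there is a vertex set $S$ with
\begin{equation}\label{eq:sep}
\tfrac13\le\nu(S)\le\tfrac23,\qquad|\partial S|^2\le C\bigl(\tcr(H)+\ssq(H)\bigr),
\end{equation}
where $C$ is absolute. This is the weighted planar edge separator theorem of Gazit and Miller~\cite{GM}, applied as in~\cite{PSS} to an optimal drawing whose crossings are made vertices of weight zero.

\paragraph{Isoperimetry.}
There is an absolute constant $\psi$ such that, for independent uniform points $X,X'$ in a convex body $K\subset\R^d$ and smooth real $f$,
\begin{equation}\label{eq:KLS}
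\E|f(X)-f(X')|\le\psi\,\s_1(K)\,\E|\nabla f(X)|.
\end{equation}
This is the Kannan--Lov\'asz--Simonovits conjecture, proved in~\cite{BKL}; see also~\cite{BK}, and~\cite{Milman} for the equivalence of its $L^2$ and $L^1$ forms. That $\psi$ is independent of $d$ is needed only for the constant $c$ in Theorem~\ref{th:general}.

\section{Crossings of the Central Projection}\label{sec:upper}

The first part of the next proof adapts Moon's computation for complete graphs~\cite{Moon}; see~\cite{CSSW} for threshold graphs on $S^2$.

\begin{proposition}\label{prop:upper}
Let $W$ be as in Theorem~\ref{th:main}. Let $D^\circ$ be the drawing on $S^2$ with vertices $\hat x/|\hat x|$ and shortest geodesic arcs as edges. Then $\E\,\tcr(D^\circ)\le b^2/4$ and $\E\,\tcr(D^*)\le(1+o(1))\,b^2/4$.
\end{proposition}

\begin{proof}
Let $\fm$ be the measure on pairs $e=(x,y)\in W^2$ with density $\frac{t^2}2\mathbf 1(|x-y|\le\d)$. Almost surely both drawings are in general position and adjacent edges do not cross. By the Slivnyak--Mecke formula, the expected number of crossings in either drawing is half the $\fm\otimes\fm$-measure of the crossing pairs $(e,e')$.

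Let $\gamma_e$ be the geodesic arc of $e$ and $\ell_e$ its length. The measure $\fm$ is invariant under rotations of the first three coordinates. By the kinematic formula on $S^2$ (see~\cite{Santalo}), a fixed curve of length $\ell$ meets a uniformly rotated arc of length $\ell'$ in $\ell\ell'/(2\pi^2)$ points on average. Apply this to the great circle in $\{x_1=0\}$. Among the sections of $W$ parallel to this hyperplane the central one is largest, so
\begin{equation}\label{eq:length}
\frac1\pi\int\ell_e\,d\fm=\fm\{x_1y_1<0\}\le t^2A\int_{\d B_d}\max(u_1,0)\,du=b.
\end{equation}
A second application gives
\[
\E\,\tcr(D^\circ)=\frac1{4\pi^2}\Bigl(\int\ell_e\,d\fm\Bigr)^2\le\frac{b^2}4 .
\]

We now straighten the edges. Let $P$ be the pole of the stereographic projection. The segment drawn for $e$ in $D^*$ corresponds on $S^2$ to an arc $\tilde\gamma_e$, which avoids $P$ and lies on a circle through $P$. Put $\rho=\d^{0.6}$. Call $e=(x,y)$ \emph{regular} if $|\hat x|\ge\d^{0.35}$ and $\hat x/|\hat x|$ has distance at least $\rho$ from $P$. The irregular pairs have $\fm$-measure
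\[
O\bigl(t^2\d^d(\d^{1.05}+\d^{1.2})\bigr)=o(b).
\]
If $\tilde\gamma_e$ crosses $\tilde\gamma_{e'}$, then the circle containing $\tilde\gamma_e$ separates the ends of $e'$, and so it meets $\gamma_{e'}$. For fixed $e$, these $e'$ have measure at most $b$, by the kinematic formula and~\eqref{eq:length}. Hence crossings that involve an irregular pair contribute $o(b^2)$.

Let $e$ be regular. Then $\ell_e\le2\d/|\hat x|=o(\rho)$. Thus $\tilde\gamma_e$ is the minor arc of a circle of radius at least $\rho/\pi$. It therefore lies in the neighborhood $U_e\subset S^2$ of $\gamma_e$ of radius $C\ell_e^2/\rho$, for an absolute $C$. The set $U_e$ has connected complement and area $O(\ell_e^3/\rho)$.

Suppose $e,e'$ are regular, no end of $e'$ lies in $U_e$, and no end of $e$ lies in $U_{e'}$. Then $\tilde\gamma_{e'}$ crosses the closed curve $\gamma_e\cup\tilde\gamma_e$ an even number of times, and likewise $\gamma_e$ crosses $\gamma_{e'}\cup\tilde\gamma_{e'}$ an even number of times. So
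\[
|\tilde\gamma_e\cap\tilde\gamma_{e'}|\equiv|\gamma_e\cap\tilde\gamma_{e'}|\equiv|\gamma_e\cap\gamma_{e'}|\pmod 2,
\]
and such a pair crosses in $D^*$ only if it crosses in $D^\circ$.

Under $\fm$, each end of $e'$ is uniformly distributed on $S^2$. So the remaining regular pairs have measure at most a constant times
\[
t^2\d^d\int_{\text{regular}}\frac{\ell_e^3}{\rho}\,d\fm
=O\Bigl(\frac{t^4\d^{2d+3}}\rho\int_{W\cap\{|\hat x|\ge\d^{0.35}\}}\frac{dx}{|\hat x|^3}\Bigr)
=O\bigl(b^2\d^{0.4}\log\tfrac1\d\bigr).\qedhere
\]
\end{proof}

\section{The Crossing Number of an RGG}\label{sec:lower}

\subsection{From Poincar\'e Inequalities to Crossings}

The following lemma is Leighton's embedding method~\cite{Leighton}, combined with the duality of flows and metrics; compare~\cite{BLR}. We keep track of the constant.

\begin{lemma}\label{le:embed}
Let $H$ be a finite graph, $\nu$ a probability measure on its vertices with atoms at most $\frac12$, and $\Phi>0$. Suppose that every map $F$ from the vertices to a normed space satisfies
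\[
\Phi\sum_{v,w}\nu(v)\nu(w)\|F(v)-F(w)\|\le\sum_{vw\in E(H)}\|F(v)-F(w)\|.
\]
Then $\tcr(H)+2\,\ssq(H)\ge\Phi^2/16$.
\end{lemma}

\begin{proof}
Indicators of components show that $\nu$ lives on one component, so we may assume that $H$ is connected. Give the edges nonnegative lengths of total sum one, and let $\varrho$ be the shortest-path pseudometric. For $F(v)=\varrho(v,\cdot)$ with the maximum norm, the hypothesis gives $\sum\nu(v)\nu(w)\varrho(v,w)\le1/\Phi$. By the minimax theorem, there are random simple $v$--$w$ paths $P_{vw}$ such that, for $v,w$ drawn independently from $\nu$, each edge lies on $P_{vw}$ with probability at most $1/\Phi$.

The indicator of a vertex $x$ gives $\nu(x)^2\le\nu(x)(1-\nu(x))\le\deg(x)/(2\Phi)$. Hence $x$ lies on $P_{vw}$ with probability at most $\deg(x)/\Phi+\nu(x)^2\le\frac32\deg(x)/\Phi$.

Draw $v_1,\dots,v_n$ independently from $\nu$. Given these, draw independent paths $P_{v_iv_j}$ for $i<j$. In an optimal drawing of $H$, thicken the vertices to discs and the edges to strips. Place vertex $i$ of $K_n$ at a generic point of the disc of $v_i$. Draw the edge $ij$ along its path, running parallel to the other curves inside strips and straight inside discs. Two curves cross only at crossings of $H$, and at most once in each common disc.

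Disjoint edges of $K_n$ have independent paths, so their expected number of crossings is at most
\[
\Phi^{-2}\bigl(2\,\tcr(H)+\tfrac94\ssq(H)\bigr).
\]
There are $3\binom n4\sim n^4/8$ such pairs. Adjacent edges contribute $O_H(n^3)$ crossings, and self-crossings can be removed. Letting $n\to\infty$ with $H$ fixed, \eqref{eq:hill} gives $2\,\tcr(H)+\frac94\ssq(H)\ge\Phi^2/8$.
\end{proof}

\subsection{An Inequality for the Window}

We use the Gaussian rotation argument of Maurey and Pisier~\cite{Pisier}.

\begin{lemma}\label{le:pisier}
Let $W$ be a centered ellipsoid or cube of volume one, and let $X,X'$ be independent and uniform in $W$. Every smooth map $f$ from $\R^d$ to a normed space satisfies
\[
\E\|f(X)-f(X')\|\le\frac1{4\beta A}\int_W\int_{B_d}\|Df(x)u\|\,du\,dx.
\]
\end{lemma}

\begin{proof}
We first find a standard Gaussian vector $Z$ and a map $T$, smooth away from the origin, such that $T(Z)$ is uniform in $W$ and
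\begin{equation}\label{eq:transport}
\E\bigl[\,\|DT(Z)\|_{\rm op}\bigm|T(Z)\bigr]\le\frac1{\sqrt{2\pi}\,A}.
\end{equation}
For the cube, apply the normal distribution function to each coordinate and translate. For an ellipsoid with semi-axes $a_1\ge\dots\ge a_d$, take $Z\in\R^{d+2}$ and $T(z)=(a_1z_1,\dots,a_dz_d)/|z|$. The first $d$ coordinates of a uniform point of $S^{d+1}$ are uniform in $B_d$, so $T(Z)$ is uniform in $W$. It is also independent of $|Z|$. Now~\eqref{eq:transport} follows from
\[
\|DT(z)\|_{\rm op}\le\frac{a_1}{|z|},\qquad
\E\frac1{|Z|}=\frac{\Gamma(\frac{d+1}2)}{\sqrt2\,\Gamma(\frac d2+1)}=\frac{\k_d}{\sqrt{2\pi}\,\k_{d-1}},\qquad
A=\frac{\k_{d-1}}{\k_da_1}.
\]

Let $Z'$ be an independent copy of $Z$ and $Z_\theta=Z\cos\theta+Z'\sin\theta$. For each $\theta$, the pair $(Z_\theta,\frac d{d\theta}Z_\theta)$ has the law of $(Z,Z')$. Integrating over $[0,\frac\pi2]$ gives
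\[
\E\|f(X)-f(X')\|\le\frac\pi2\,\E\|Df(T(Z))\,DT(Z)Z'\|.
\]
Given $Z$, the vector $DT(Z)Z'$ is centered Gaussian. Adding a suitable independent centered Gaussian vector turns it into $\|DT(Z)\|_{\rm op}\,\xi$, with $\xi$ standard Gaussian in $\R^d$. By Jensen's inequality and~\eqref{eq:transport}, the right side is at most
\[
\frac{\pi}{2\sqrt{2\pi}\,A}\int_W\E\|Df(x)\xi\|\,dx.
\]
For a seminorm $q$, both $\E q(\xi)$ and $\int_{B_d}q$ are fixed multiples of the spherical mean of $q$. Testing with $q(u)=|u_1|$ gives $\E q(\xi)=\frac{\sqrt{2/\pi}}{2\beta}\int_{B_d}q$, and the lemma follows.
\end{proof}

\subsection{Smoothing on a Diluted Lattice}

We must transfer Lemma~\ref{le:pisier} to $G$ without losing a constant factor. When $t\d^d$ grows slowly, $V$ has many holes, and we have to show that a map cannot profit from varying mainly across them. We do this on a lattice first.

Fix an integer $r\ge1$ and put $\cK=\{k\in\Z^d:0<|k|\le r\}$. A \emph{link} is a pair $\{z,z+k\}$ with $z\in\Z^d$ and $k\in\cK$. Each site of $\Z^d$ is independently \emph{bad} with probability $p$, and \emph{good} otherwise. A link is good if both its sites are good, and bad otherwise. For a map $g$ into a normed space and a link $e=\{z,z'\}$, write $\nabla g(e)=\|g(z)-g(z')\|$.

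\begin{proposition}\label{prop:lattice}
Let $K\subset U\subset\R^d$, with $K$ compact and $U$ open and bounded, and let $\e>0$. There is $p_0>0$ such that the following holds with probability tending to one as $a\to0$, uniformly in $p\le p_0$.

There is a measurable map $x\mapsto z(x)$ from $K$ to the good sites in $a^{-1}U$, with fibers of volume at most $\e a^{d-1}$, such that for every normed space $N$ and every $g:\Z^d\to N$ some smooth $f:\R^d\to N$ satisfies
\begin{align}
\sum_{k\in\cK}\int_K\|Df(x)k\|\,dx&\le(2+\e)\,a^{d-1}\cD,\label{eq:lat-a}\\
\int_K\|f(x)-g(z(x))\|\,dx&\le\e\,a^{d-1}\cD.\label{eq:lat-b}
\end{align}
Here $\cD$ is the sum of $\nabla g(e)$ over the good links contained in $a^{-1}U$.
\end{proposition}

\begin{proof}
Unless stated otherwise, $C$ depends only on $d$ and $r$. Put $m=\lceil a^{-1/(2d)}\rceil$ and $s_0=\log^2(1/a)$. For $y\in\Z^d$, define the \emph{block} $Q_y=my+\{0,\dots,m-1\}^d$. Let $\Lambda_y$ be the cube of sites within maximum-norm distance $(r+1)m$ of $Q_y$, regarded as a graph whose edges are the links. Let $Y=\{y:\Lambda_y\subset a^{-1}U\}$.

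By the isoperimetric inequality in the grid~\cite{BL}, there is $C_1=C_1(d)$ with
\begin{equation}\label{eq:iso}
|S|\le C_1|\partial S|^{d/(d-1)}\qquad\text{for }S\subset\Lambda_y,\ |S|\le\tfrac12|\Lambda_y|,
\end{equation}
where the boundary is taken in $\Lambda_y$. Fix $\eta\in(0,1)$, to be chosen in Step~4. Choose $\zeta>0$ with $4C_1\zeta^{1/(d-1)}\le\eta$, and then $\theta>0$ with $\theta(1+2/\zeta)\le\eta/2$. In particular, $\theta<\frac12$.

\smallskip\emph{Step 1: two likely events.}
Call two links \emph{close} if their union has diameter at most $2r$. Call a site \emph{solid} if a nearest-neighbor path of good sites leads from it to maximum-norm distance at least $\sqrt m$. If $p_0$ is small enough, then w.h.p.:
\begin{itemize}
\item[(E1)] every set of $s\ge s_0$ links in $a^{-1}U$ that is connected under closeness contains at most $\theta s$ bad links;
\item[(E2)] every block in $a^{-1}U$ contains at least $(1-\theta)m^d$ solid sites.
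\end{itemize}

For (E1), there are $O(a^{-d})C^s$ such sets of size $s$. A set with more than $\theta s$ bad links has at least $\theta s/|\cK|$ bad sites among its at most $2s$ sites. This has probability at most $4^sp^{\theta s/|\cK|}$. For small $p_0$, the sum over $s\ge s_0$ is $O(a^{-d}2^{-s_0})\to0$.

For (E2), the probability that a site lies in an infinite good cluster tends to one as $p\to0$, see~\cite{Grimmett}. So we may assume that a site is solid with probability at least $1-\theta/2$. Within a residue class modulo $2\lceil\sqrt m\rceil+1$, these events are independent. Each class has $\Omega(m^{d/2})$ sites in a block, so Hoeffding's inequality and a union bound give (E2).

From now on assume (E1) and (E2). Let $u_y$ be the uniform probability measure on $Q_y$, and $\mu_y$ the one on its solid sites. Their total variation distance is at most $\theta$, and the atoms of $\mu_y$ are at most $2m^{-d}$.

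\smallskip\emph{Step 2: cuts.}
Fix $y\in Y$ and $k\in\cK$. Choose $z$ from $u_y$, and let $\omega_{y,k}(e)$ be the probability that the path $z,z+k,\dots,z+mk$ uses the link $e$. This path stays in $\Lambda_y$, and its last site has law $u_{y+k}$. Therefore
\begin{equation}\label{eq:omega}
|u_y(S)-u_{y+k}(S)|\le\omega_{y,k}(\partial S),\qquad \omega_{y,k}(e)\le m^{1-d},\qquad\sum_{y,k}\omega_{y,k}(e)\le2m^{1-d}.
\end{equation}
For the last two bounds, note that a link with difference $\pm k$ lies on exactly $m$ paths of this form with step $k$, and on $m$ with step $-k$.

We claim that, for all $S\subset\Lambda_y$,
\begin{equation}\label{eq:cut}
|\mu_y(S)-\mu_{y+k}(S)|\le\sum_{e\in\partial S\text{ good}}\bigl(\omega_{y,k}(e)+\eta m^{1-d}\bigr).
\end{equation}
Split $S$ into components, and then split the complement of each component into components. This partitions $\partial S$, and $\mu_y-\mu_{y+k}$ has total mass zero. So it suffices to treat the case where $S$ and its complement are both nonempty and connected, that is, where $\partial S$ is a minimal cut. We may also assume $|S|\le\frac12|\Lambda_y|$.

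A minimal cut is connected under closeness, by the following argument of Tim\'ar~\cite{Timar}. The cycle space of $\Lambda_y$ modulo two is generated by the unit squares and by the cycles formed by a link and a monotone nearest-neighbor path between its ends. The links of each generator are pairwise close. A component of $\partial S$ under closeness thus meets every generator in an even number of links. Hence it is itself a cut, and so it equals $\partial S$.

Put $s=|\partial S|$. There are three cases.

\emph{(i) $s<s_0$.} Then $|S|\le C_1s_0^2<\sqrt m$ for small $a$. If $S$ contains no solid site of $Q_y\cup Q_{y+k}$, the left side of~\eqref{eq:cut} vanishes. Otherwise a good path from that site leaves $S$ within $\Lambda_y$, so $\partial S$ contains a good link. The left side is at most $2C_1s_0^2m^{-d}\le\eta m^{1-d}$.

\emph{(ii) $s_0\le s\le\zeta m^{d-1}$.} By~\eqref{eq:iso}, the left side is at most $2|S|m^{-d}\le\frac\eta2sm^{1-d}$. By (E1), at least $s/2$ links of $\partial S$ are good.

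\emph{(iii) $s\ge s_0$ and $s>\zeta m^{d-1}$.} By~\eqref{eq:omega} and (E1), the left side is at most
\[
\omega_{y,k}(\partial S)+2\theta\le\sum_{e\in\partial S\text{ good}}\omega_{y,k}(e)+\theta(1+2/\zeta)\,sm^{1-d}.
\]
The last term is at most $\frac\eta2sm^{1-d}$, and again at least $s/2$ links are good.

This proves~\eqref{eq:cut}. The three cases also show that every minimal cut separating two solid sites of $Q_y\cup Q_{y+k}$ contains a good link. Consequently,
\begin{equation}\label{eq:conn}
\text{any two solid sites of $Q_y\cup Q_{y+k}$ are joined by good links within $\Lambda_y$.}
\end{equation}

\smallskip\emph{Step 3: block averages.}
Given $g$, put $\bar g(y)=\int g\,d\mu_y$. Let $\varphi$ be a linear functional of norm one that attains the norm of $\bar g(y+k)-\bar g(y)$. Apply~\eqref{eq:cut} to the level sets $\{\varphi\circ g>\tau\}$ and integrate over $\tau\in\R$. This yields
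\[
\|\bar g(y+k)-\bar g(y)\|\le\sum_{e\subset\Lambda_y\text{ good}}\bigl(\omega_{y,k}(e)+\eta m^{1-d}\bigr)\nabla g(e).
\]
Put $\Delta_k=\sum_{y\in Y}\|\bar g(y+k)-\bar g(y)\|$. Each link lies in at most $C$ of the cubes $\Lambda_y$, so~\eqref{eq:omega} gives
\begin{equation}\label{eq:Delta}
\sum_{k\in\cK}\Delta_k\le(2+C\eta)\,m^{1-d}\,\cD.
\end{equation}

\smallskip\emph{Step 4: mollification.}
Let $h=am$, so that $h\to0$ and $h^d=o(a^{d-1})$. Let $\tilde g$ equal $\bar g(y)$ on $h(y+[0,1)^d)$ for $y\in Y$, and zero elsewhere. Fix a smooth probability density supported in $B_d$, and let $\chi$ be its rescaling to $RhB_d$, where $R$ is a large constant. Put $f=\tilde g*\chi$. For small $a$, every $y$ with $hy$ within distance $O(h)$ of $K$ belongs to $Y$. Hence
\[
\int_K\|f(x+hk)-f(x)\|\,dx\le h^d\Delta_k.
\]
Near $K$, the distributional derivative $\partial_i\tilde g$ is a measure of total variation at most $h^{d-1}\Delta_{e_i}$. Moreover, $\partial_k^2f=\sum_ik_i\,\partial_i\tilde g*\partial_k\chi$ and $\|\partial_k\chi\|_{L^1}\le C/(Rh)$. Taylor's formula therefore gives
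\[
\int_K\|f(x+hk)-f(x)-hDf(x)k\|\,dx\le\frac CR\,h^d\sum_{i=1}^d\Delta_{e_i}.
\]
By~\eqref{eq:Delta}, the left side of~\eqref{eq:lat-a} is at most $(1+C/R)(2+C\eta)a^{d-1}\cD$. This proves~\eqref{eq:lat-a} for large $R$ and small $\eta$.

Finally, fix one solid site in each block, and let $z(x)$ be the one in $Q_{\lfloor x/h\rfloor}$. The fibers have volume at most $h^d$. The value $f(x)$ is a convex combination of values $g(z')$, with $z'$ solid and $|az'-x|=O(h)$. Applying~\eqref{eq:conn} along a chain of adjacent blocks joins $z(x)$ to $z'$ by a simple path of good links that, after scaling by $a$, stays within distance $O(h)$ of $x$. So $\|f(x)-g(z(x))\|$ is at most the sum of $\nabla g(e)$ over all good links in that region. Integration over $x$ gives $O(h^d)\cD$, with a constant depending only on $d,r,R$. This proves~\eqref{eq:lat-b}.
\end{proof}

\subsection{Smoothing on the RGG}

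For a map $F$ from $V$ to a normed space, put
\[
\cE(F):=\frac2{t^2\d^{d+1}}\sum_{vw\in E}\|F(v)-F(w)\|.
\]
In the next statement, the window may have any volume.

\begin{proposition}\label{prop:smooth}
Let $K$ be a convex body in the interior of $W$, and let $\e>0$. In the dense regime, w.h.p.\ there are probability measures $\nu_x$ on $V$, $x\in K$, with the following properties. Their average $\nu$ over $x\in K$ has atoms at most $\frac13$. For every map $F$ from $V$ to a normed space there is a smooth $f$ with
\begin{align}
\int_K\int_{B_d}\|Df(x)u\|\,du\,dx&\le(1+\e)\,\cE(F),\label{eq:sm-a}\\
\int_K\sum_v\nu_x(v)\|F(v)-f(x)\|\,dx&\le\e\,\cE(F).\label{eq:sm-b}
\end{align}
\end{proposition}

\begin{proof}
Choose $r$ so large that every seminorm $q$ on $\R^d$ satisfies
\begin{equation}\label{eq:riemann}
\int_{B_d}q\le(1+\tfrac\e2)(r+\sqrt d)^{-d-1}\sum_{k\in\cK}q(k).
\end{equation}
This is possible because seminorms with $\max_{B_d}q=1$ are $1$-Lipschitz and have integral at least $2\beta$, so that the Riemann sums converge uniformly.

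Let $\eta>0$ be small in terms of $\e,d,r$. Put $a=\d/(r+\sqrt d)$ and $M=\lceil(1-\eta)ta^d\rceil$. Extend $V$ to a Poisson process on $\R^d$. Call a site $z$ good if the cell $a(z+[0,1)^d)$ contains at least $M$ points, and let $V_z$ be a set of $M$ of them. Sites are bad independently, with probability tending to zero. Apply Proposition~\ref{prop:lattice} with parameter $\eta$ and a neighborhood $U$ of $K$ whose closure lies in the interior of $W$. Only cells inside $W$ are then used.

Let $\nu_x$ be uniform on $V_{z(x)}$. The atoms of $\nu$ are $O(a^{d-1})$. Let $g(z)$ be the average of $F$ over $V_z$, and put $\Sigma=\sum_{vw\in E}\|F(v)-F(w)\|$. Points in equal or linked cells are adjacent in $G$. Hence the triangle inequality gives
\[
\cD\le\frac{\Sigma}{M^2},\qquad\sum_z\frac1M\sum_{v\in V_z}\|F(v)-g(z)\|\le\frac{2\Sigma}{M^2},
\]
where $z$ runs over the good sites in $a^{-1}U$. Also,
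\[
a^{d-1}\frac{\Sigma}{M^2}\le\frac{(r+\sqrt d)^{d+1}}{2(1-\eta)^2}\,\cE(F).
\]
Now~\eqref{eq:lat-a} and~\eqref{eq:riemann} give~\eqref{eq:sm-a}. By~\eqref{eq:lat-b} and the bound on the fibers of $z(\cdot)$, the left side of~\eqref{eq:sm-b} is at most $3\eta a^{d-1}\Sigma/M^2$. For small $\eta$ this gives~\eqref{eq:sm-b}.
\end{proof}

\subsection{The Exact Asymptotics}

\begin{theorem}\label{th:lower}
Let $W$ be any ellipsoid of volume one, or the unit cube. In the dense regime, w.h.p.\ $\tcr(G_0)\ge(1-o(1))\,b^2/4$.
\end{theorem}

\begin{proof}
Center $W$, and apply Proposition~\ref{prop:smooth} with $K=(1-\e)W$. Let $X,X'$ be independent and uniform in $K$. By~\eqref{eq:sm-b}, Lemma~\ref{le:pisier} rescaled to $K$, and~\eqref{eq:sm-a}, every $F$ satisfies
\begin{align*}
\sum_{v,w}\nu(v)\nu(w)\|F(v)-F(w)\|&\le\E\|f(X)-f(X')\|+\frac{2\e\,\cE(F)}{\vol(K)}\\
&\le\frac{1+O(\e)}{4\beta A}\,\cE(F)=\frac{1+O(\e)}{2b}\sum_{vw\in E}\|F(v)-F(w)\|.
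\end{align*}
So Lemma~\ref{le:embed} applies with $\Phi=(1-O(\e))\,2b$. By~\eqref{eq:ssq}, the degree term is w.h.p.\ $o(b^2)$. Since $\e$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $\tcr(G_0)\le\rcr(G_0)\le\tcr(D^*)$. Let $Y_t$ be any of these three variables, divided by $b^2/4$. Proposition~\ref{prop:upper} gives $\limsup\E Y_t\le1$, and Theorem~\ref{th:lower} gives $\E(1-Y_t)^+\to0$. Hence
\[
\E|Y_t-1|=\E Y_t-1+2\,\E(1-Y_t)^+\to0.
\]
For the ball, $A=\k_{d-1}\k_d^{-(d-1)/d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
By~\eqref{eq:CDR}, $\tcr(G|_L)/(b^2/4)\to\pi I(L)/A^2$. For the cube and a coordinate plane this equals $\pi$, and Theorem~\ref{th:lower} applies. For a ball of radius $R$ we have $I(L)=\pi\k_{d-2}^2R^{2d-2}/(d-1)$ and $A=\k_{d-1}R^{d-1}$, so the limit is $\alpha_d$. Log-convexity of $\Gamma$ gives $\frac\pi2<\alpha_d<\frac{\pi d}{2(d-1)}$. The upper bound is below $2$ for $d\ge5$, while $\alpha_3=2$ and $\alpha_4=3\pi^2/16<2$.
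\end{proof}

\section{Arbitrary Windows}

In this section, $c$ and $C$ are absolute positive constants that may change from line to line. Every isotropic log-concave density $p$ on $\R^2$ satisfies
\begin{equation}\label{eq:lc}
p(x)\ge c\quad\text{for }|x|\le\tfrac19,\qquad p(x)\le Ce^{-c|x|}\quad\text{for all }x.
\end{equation}
The lower bound and the bound $p\le C$ are in~\cite[Theorem~5.14]{LV}. Since $p$ has integral one, they force $p\le p(0)/2$ outside a disc of absolute radius. Log-concavity along rays then gives the decay.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Write $\s_i=\s_i(W)$. Let $X$ be uniform in $W$, and choose coordinates so that $\E X=0$ and $e_1,e_2$ are the eigenvectors spanning $L$. The density of $X|_L$ is log-concave, so by~\eqref{eq:lc} it is at most $C/(\s_1\s_2)$. Since $I(L)$ is the integral of its square, \eqref{eq:CDR} gives the upper bound.

For the lower bound, take $J=\lfloor\s_1/\s_2\rfloor$ intervals of length $\s_2/20$ in $[0,\s_1/20]$ with disjoint interiors. Let $W_j$ be the part of $W$ in which $x_1$ lies in the $j$-th interval. For a unit vector $v\perp e_1$, the variables $X_1$ and $\langle v,X\rangle$ are uncorrelated, and the second has variance at most $\s_2^2$. Applying~\eqref{eq:lc} to the normalized pair gives
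\[
\vol(W_j)\ge c\,\frac{\s_2}{\s_1},\qquad\E\bigl[\langle v,X\rangle^2\mathbf 1(X\in W_j)\bigr]\le C\s_2^2\,\frac{\s_2}{\s_1}.
\]
As $W_j$ has width at most $\s_2/20$ in direction $e_1$, it follows that $\s_1(W_j)\le C\s_2$.

Let $G_j$ be the subgraph induced by the points in $W_j$. Let $K$ be a homothetic copy of $W_j$ in its interior, with at least half its volume. Apply Proposition~\ref{prop:smooth} to $G_j$ and $K$, and let $S$ be the set that~\eqref{eq:sep} provides for $G_j$ and $\nu$. For $F=\mathbf 1_S$ the function $f$ is real, and $\int_{B_d}|Df(x)u|\,du=2\beta|\nabla f(x)|$. Thus~\eqref{eq:KLS} gives
\[
\frac49\le\sum_{v,w}\nu(v)\nu(w)|F(v)-F(w)|\le\Bigl(\frac{(1+\e)\psi\s_1(K)}{2\beta}+2\e\Bigr)\frac{2|\partial S|}{\vol(K)\,t^2\d^{d+1}}.
\]
Choosing $\e$ small, we obtain $|\partial S|\ge c\,\beta t^2\d^{d+1}/\s_1$. By~\eqref{eq:sep} and~\eqref{eq:ssq}, w.h.p.
\[
\tcr(G_j)\ge c\,\beta^2t^4\d^{2d+2}/\s_1^2.
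\]
The graphs $G_j$ are disjoint subgraphs of $G$, and $J\ge\s_1/(2\s_2)$. Summing over $j$ completes the proof.
\end{proof}

\section{The Thermodynamic Regime}

Here $t$ has order $\d^{-d}$. By~\eqref{eq:CDR}, $\tcr(G|_L)$ has order $\d^{2-2d}$, which is much larger than $t$.

We need two facts about the RGG with distance parameter one and fixed intensity; see~\cite{PP} and~\cite[Chapter~10]{Penrose03}. Above $\lambda_c$, with probability tending to one as $s\to\infty$, the graph in a cube of side $2s$ has a \emph{main component} that comes within distance one of every facet, and all other components have diameter at most $s/2$. Below $\lambda_c$, the order of the component of a typical point has an exponential tail.

\begin{proof}[Proof of Theorem~\ref{th:thermo}]
(1) Fix a ball $K$ and a neighborhood $U$ of it whose closure lies in the interior of $W$. Let $p_0$ be given by Proposition~\ref{prop:lattice} for $r=\e=1$. Thin $V$ to intensity $\lambda'\d^{-d}$, where $\lambda_c<\lambda'<\lambda$, and extend it to $\R^d$. Put $a=s\d$, where $s$ is a large constant.

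Call $z$ \emph{open} if the above supercritical event, scaled by $\d$, holds in the cube $B_z=a(z+[-1,1]^d)$. In that case choose a vertex $v_z$ in its main component. These events have a fixed finite range of dependence. By~\cite{LSS}, for large $s$ the open sites contain a set of good sites in which each site is missing independently with probability $p_0$.

Let $z,z'$ be adjacent good sites. The main component of $B_z$ contains a path in $B_z\cap B_{z'}$ of diameter more than $a/2$. This path belongs to the main component of $B_{z'}$, so $v_z$ and $v_{z'}$ are connected within $B_z\cup B_{z'}$.

Let $\nu$ be the law of $v_{z(X)}$, for $X$ uniform in $K$. Its atoms tend to zero. Take $S$ from~\eqref{eq:sep}, and put $g(z)=\mathbf 1_S(v_z)$ on good sites. Every good link on which $g$ changes has an edge of $\partial S$ in its two cubes, so $\cD=O(|\partial S|)$. By~\eqref{eq:lat-a}, \eqref{eq:lat-b} and~\eqref{eq:KLS},
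\[
\tfrac49\le\E|g(z(X))-g(z(X'))|=O(a^{d-1}|\partial S|),
\]
where the expectation is over independent uniform $X,X'\in K$. Now~\eqref{eq:sep} and~\eqref{eq:ssq} give $\tcr(G_0)=\Omega(\d^{2-2d})$ w.h.p.

(2) Draw the components separately. A component with $n$ vertices needs at most $n^4$ crossings. By the Slivnyak--Mecke formula, monotonicity in the intensity and the exponential tail, $\E\,\rcr(G_0)=O(t)$.

(3) Remove all isolated edges from $D^\circ$, and draw them elsewhere without crossings. Consider pairs $(e,e')$ in the proof of Proposition~\ref{prop:upper}. Those in which an end of $e'$ is within distance $\d$ of an end of $e$ have measure $O(t^4\d^{3d})=o(b^2)$. For any other pair, $e$ is isolated in the graph on $V\cup e\cup e'$ with probability at least $\exp(-2\k_dt\d^d)$. The Slivnyak--Mecke formula thus gives
\[
\E\,\tcr(G_0)\le\bigl(1-e^{-2\k_d\lambda}+o(1)\bigr)\,b^2/4.\qedhere
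\]
\end{proof}

\section{Binomial Input}

Suppose that $V$ consists of exactly $n$ independent uniform points, with $n\d^d\to\infty$ and $\d\to0$. For fixed $\e>0$, we can couple $V$ with Poisson processes of intensities $(1-\e)n$ and $(1+\e)n$ so that w.h.p.\ it contains the first and is contained in the second. All crossing counts considered here increase with the point set. Hence the convergence in probability in Theorem~\ref{th:main}, as well as Corollary~\ref{cor:ratio} and Theorem~\ref{th:general}, holds with $n$ in place of $t$.

\section{Conclusion}

In the ball, the crossing number of a dense-regime RGG is asymptotically a quarter of the square of the number of edges through a central hyperplane, and straight edges suffice to achieve this. We have not determined the exact constant for other convex bodies, apart from the ellipsoids of Theorem~\ref{th:main}. Even for the cube we only know that it lies between $\beta^2/4$ and $\pi\beta^2/4$. We also leave open the exact constant for bounded expected degree, and the order of the crossing number at $\lambda=\lambda_c$.

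\end{document}
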